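# A short proof of the functoriality of category $\mathcal O$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khare proved that the basic finiteness properties of category $\mathcal O$ over a regular triangular algebra are preserved and reflected by skew group rings and by tensor products. We give a short, self-contained proof based on two identities between sets of weights. A trace computation removes the hypothesis on the centre from both places where the theorem requires it. We also reprove the companion theorem on highest weight structure.

## 1. Introduction

The main theorem of [K1] is its Theorem 4.2, which compares category $\mathcal O$ across four setups. Its companion, Theorem 4.3, derives a highest weight structure from certain finiteness conditions. These are Theorems A and B below.

**Previous results.** The only proof of Theorem A in this generality that I know is the original one, which draws on §§5–11 and §§14–17 of [K1]. Parts of the subject have been treated elsewhere.

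- Khare [K2] treats tensor products and highest weight structure in a wider framework, without a group.
- Ginzburg, Guay, Opdam and Rouquier [GGOR, §2], following [BGG], obtain a highest weight category for triangular algebras with an inner grading and a finite-dimensional semisimple middle factor.
- Rodriguez Rasmussen [R] shows that, for compatible orders, a finite-dimensional algebra is quasi-hereditary if and only if its skew group algebra is.

**What is new.**

1. *A simpler proof.* The finiteness statements reduce to the identities
$$\operatorname{wt}\mathcal S(x)=\Gamma\,\mathcal S(\lambda),\qquad \mathcal S(\lambda_1,\dots,\lambda_n)=\prod_j\mathcal S(\lambda_j).$$
Here $\mathcal S$ can be the set of simple subquotients of a Verma module, a linkage class, or a fibre of the central character map. The first identity sharpens formulas of [K1]: it holds for each individual $x$ and for any centre. Unlike the original, our proof of Theorem A uses no Ext groups, block decomposition, Harish-Chandra projection, Wedderburn theory, or classification of simple modules by stabiliser subgroups.

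2. *A stronger statement.* Both assertions about Condition (S4) in [K1, Theorem 4.2] assume that the centre of $A\rtimes\Gamma$ lies in $A$. We drop this assumption.

3. *Two corrections.* The printed assertion on complete reducibility fails in one degenerate case, which the original proof sets aside. We prove the exact statement, including that case. Also, a formula used in [K1] to transfer Condition (S1) is false, and we replace it by Dickson's lemma. Section 7 gives both counterexamples.

No result of [K1] or [K2] is used. Besides textbook module theory, we need two classical facts.

- **Dedekind's lemma.** Distinct algebra homomorphisms from a $k$-algebra to $k$ are linearly independent.
- **Dickson's lemma.** A subset of $\mathbb Z_{\ge0}^r$ has finitely many minimal elements.

## 2. Setting and statements

Let $k$ be a field, $Q=\mathbb Z^r$ and $Q_+=\mathbb Z_{\ge0}^r$. We consider pairs $(A,\Gamma)$ with the following properties.

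**(H1)** $A$ is a $Q$-graded algebra with graded subalgebras $B_-,H,B_+$. Multiplication $B_-\otimes H\otimes B_+\to A$ is bijective, $HB_+$ is a subalgebra, and $H$ has degree $0$. Also $B_\pm=k\oplus N_\pm$, where $N_\pm$ has degrees in $\pm Q_+\setminus\{0\}$ and finite-dimensional homogeneous components.

**(H2)** $A$ has an anti-involution $i$ fixing $H$ pointwise.

**(H3)** Put $G=\operatorname{Hom}_{\rm alg}(H,k)$. There is a map $\pi:G\to\Lambda$ to a set with a free $Q$-action, written additively. The algebras $B_\pm$ are spanned by homogeneous elements $b$ with this property: for each $\lambda\in G$ there is $\mu\in G$ with $\pi(\mu)=\pi(\lambda)+\deg b$ and $bM_\lambda\subseteq M_\mu$ for all $A$-modules $M$. Here $M_\lambda$ is the $\lambda$-weight space.

**(H4)** $\Gamma$ is a finite group acting on $A$ by automorphisms that preserve $H$ and $B_\pm$ and commute with $i$. It also acts on $\Lambda$, and on $Q$ by permuting the basis. The grading, the map $\pi$ and the action of $Q$ on $\Lambda$ are $\Gamma$-equivariant. If $\Gamma\ne1$, then $k$ is algebraically closed of characteristic $0$.

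These properties are contained in the axioms of [K1]. In the notation there, take $Q=\mathbb Z\Delta$, let $\pi$ be restriction to $H_0$ with image $\Lambda$, and give $A_\theta$ degree $\pi(\theta)$. Then (H1)–(H3) come from (RTA1)–(RTA8). Property (H4) comes from Standing Assumptions 2.1 and 4.1, under which $\Gamma$ preserves $H_0$, $\Delta$ and $*$, and $\operatorname{ad}$ extends to $H\rtimes\Gamma$. The four properties pass to $(A,1)$ and, factor by factor, to tensor products.

Put
$$R=A\rtimes\Gamma,\qquad R_+=HB_+\rtimes\Gamma,\qquad T=H\rtimes\Gamma .$$
A *weight module* is one that is the sum of its $H$-weight spaces. Category $\mathcal O$ consists of the finitely generated weight $R$-modules with finite-dimensional weight spaces on which $B_+$ acts locally finitely.

Let $X$ be the set of isomorphism classes of simple finite-dimensional weight $T$-modules. Since $\gamma M_\lambda=M_{\gamma\lambda}$, the weights of $x\in X$ form one orbit $\operatorname{wt}x$. We say that $x$ lies *over* each of them. For $Y\subseteq X$ put $\operatorname{wt}Y=\bigcup_{y\in Y}\operatorname{wt}y$. Write $y<x$ if $\pi(\lambda)\in\pi(\mu)+(Q_+\setminus\{0\})$ for some $\lambda\in\operatorname{wt}x$ and $\mu\in\operatorname{wt}y$.

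For an $R_+$-module $E$ put
$$Z(E)=R\otimes_{R_+}E=B_-\otimes E .$$
A $T$-module is regarded as an $R_+$-module on which $N_+$ acts as zero. In §3 we check that the *Verma module* $Z(x)$ has a unique simple quotient $V(x)$ and a central character $\chi_x$, and we define the dual $x^\vee$. Let $D(x)$ be the set of $y$ such that $V(y)$ is a subquotient of $Z(x)$.

*Linkage* is the equivalence relation generated by $x\sim x^\vee$ and by $x\sim y$ for $y\in D(x)$. Define
$$S^4(x)=\{y:\chi_y=\chi_x\},\qquad S^3(x)=\text{the linkage class of }x,$$
$$S^2(x)=\pi(\operatorname{wt}S^3(x)),\qquad S^1(x)=\pi(\operatorname{wt}\{y\in S^3(x):y\le x\}).$$
**Condition (S$m$)** says that every $S^m(x)$ is finite. (For $m=1,2$, [K1] records the $\Gamma$-orbits rather than their union, which does not affect finiteness.) The *block* $\mathcal O(x)$ consists of the objects whose simple subquotients are all indexed by $S^3(x)$.

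For the pair $(A,1)$ we have $X=G$ and $\lambda^\vee=\lambda$. Symbols such as $Z(\lambda)$, $V(\lambda)$ and $S^m(\lambda)$ always refer to $A$.

**Theorem A.** *Let $(A_j,\Gamma_j)$, $1\le j\le n$, satisfy (H1)–(H4). Put $A=\bigotimes A_j$ and $\Gamma=\prod\Gamma_j$, and fix $\lambda=(\lambda_1,\dots,\lambda_n)\in G$. Consider the four setups*
$$\text{all }A_j,\qquad \text{all }A_j\rtimes\Gamma_j,\qquad A,\qquad A\rtimes\Gamma .$$
*Each of the following holds in one setup if and only if it holds in all four, with the proviso below for (a).*

- *(a) Finite-dimensional modules in $\mathcal O$ are semisimple.*
- *(b) $V(x)$ is finite-dimensional for some, equivalently every, $x$ over $\lambda$ (over $\lambda_j$ for the $j$th factor).*
- *(c) $Z(x)$ has finite length for some, equivalently every, such $x$.*
- *(d) All objects of $\mathcal O$, equivalently all Verma modules, have finite length.*
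- *(e) Condition (S$m$) holds, for a fixed $m\in\{1,2,3,4\}$.*

*The proviso is that every $A_j$ has a nonzero finite-dimensional weight module. Otherwise (a) is still equivalent for the first two setups, and it holds vacuously in the last two.*

*Moreover, (S4) $\Rightarrow$ (S3) $\Rightarrow$ (S2) $\Rightarrow$ (S1) in every setup.*

**Theorem B.** *Let $(A,\Gamma)$ satisfy (H1)–(H4).*

1. *Under (S1), $\mathcal O$ is an abelian finite length category and is the direct sum of its blocks.*
2. *Under (S2), each block has enough projectives, and each projective has a finite filtration by Verma modules.*
3. *Under (S3), each block is a highest weight category, equivalent to the category of finitely generated right modules over a finite-dimensional algebra.*

## 3. Verma modules

**Height.** The coordinate sum $\operatorname{ht}:Q\to\mathbb Z$ extends to a homomorphism $Q\rtimes\Gamma\to\mathbb Z$. Stabilisers for the action of $Q\rtimes\Gamma$ on $\Lambda$ meet $Q$ trivially, so they are finite and $\operatorname{ht}$ vanishes on them. Choosing a base point in each orbit therefore gives a $\Gamma$-invariant function $\operatorname{ht}:\Lambda\to\mathbb Z$ with $\operatorname{ht}(\nu+\beta)=\operatorname{ht}\nu+\operatorname{ht}\beta$.

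Grade every weight module as $M=\bigoplus_d M^d$ by giving $M_\lambda$ the height $\operatorname{ht}\pi(\lambda)$. Module maps and $T$ preserve height, $N_+$ raises it, and $N_-$ lowers it. Property (H3) also applies to $R_+$-modules $E$, because $E\subseteq Z(E)$. Each $x\in X$ lies in a single height $|x|$.

Call a weight $R$-module $M$ *bounded* if $\dim M^{\ge d}<\infty$ for all $d$. Subquotients of bounded modules are bounded, and finitely generated bounded modules lie in $\mathcal O$.

Extend $i$ to $R$ by $\gamma\mapsto\gamma^{-1}$, so that $R$ acts on $M^*$. The span $M^\vee=\bigoplus M_\lambda^*$ of the weight vectors is a submodule by (H3). This gives an exact duality on bounded modules. The same formula defines $x^\vee$, and $\operatorname{wt}x^\vee=\operatorname{wt}x$.

**$T$-modules.** Weight $T$-modules are semisimple, since an $H$-linear projection can be averaged over $\Gamma$. Also $\operatorname{End}_T(x)=k$, because either $\dim x=1$ or $k$ is algebraically closed. Frobenius reciprocity gives
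$$T\otimes_Hk_\lambda\cong\bigoplus_x x^{\oplus\dim x_\lambda}. \tag{1}$$
So the number of $x$ over $\lambda$ is finite and nonzero. In particular, $Y\subseteq X$ is finite if and only if $\operatorname{wt}Y$ is.

**Generators.** Let $E$ be a finite-dimensional weight $R_+$-module. Then $Z(E)$ is bounded by (H1) and (H3). Since $Z$ is exact, the submodules $E^{\ge d}$ give $Z(E)$ a finite filtration whose layers $Z(E^d)$ are direct sums of Verma modules. Every $M\in\mathcal O$ is a quotient of such a $Z(E)$: take $E=\sum B_+\,k\Gamma\,v$, where $v$ runs over a finite set of weight vectors generating $M$.

**Simple modules.** If a weight $T$-module $E$ lies in height $d$, and $M$ is a weight $R$-module with $M^{>d}=0$, then
$$\operatorname{Hom}_R(Z(E),M)=\operatorname{Hom}_T(E,M). \tag{2}$$
The top component of $Z(x)$ is $x$, and the lower components sum to $N_-\otimes x$. By (2), $\operatorname{End}_R Z(x)=k$, so the centre $\mathfrak Z(R)$ acts by a character $\chi_x$.

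A submodule meeting $x$ nontrivially is all of $Z(x)$. Hence $Z(x)$ has a largest proper submodule, namely
$$J(x)=\{v:Rv\subseteq N_-\otimes x\}=\{v:Av\subseteq N_-\otimes x\}. \tag{3}$$
The second equality holds because $R=k\Gamma\cdot A$ and $\Gamma$ preserves height. This is the familiar description of the radical of the Shapovalov form. Its use here is that the last expression does not involve $\Gamma$.

Put $V(x)=Z(x)/J(x)$; its top component is $x$. Applying (2) to a simple summand of the top component shows that every simple bounded module is $V(x)$ for a unique $x$. In particular $V(x)^\vee\cong V(x^\vee)$.

Write $\operatorname{JH}(M)$ for the set of $y$ such that $V(y)$ is a subquotient of $M$. For a finite filtration or a direct sum, it is the union of the corresponding sets for the factors. The next lemma is the local composition series of [DGK].

**Lemma 1.** *Let $M$ be bounded. For each $d$, $M$ has a finite filtration in which every factor is simple or vanishes in heights $\ge d$. Consequently, $M$ has finite length if $|y|$ is bounded below on $\operatorname{JH}(M)$, and in particular if $\operatorname{JH}(M)$ is finite.*

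*Proof.* Induct on $\dim M^{\ge d}$. Given $0\ne v\in M^{\ge d}$, choose a maximal proper submodule $N$ of $Rv$. The vector $v$ survives in the simple module $Rv/N$, so induction applies to $N$ and to $M/Rv$.

If $d\le|y|$ for all $y\in\operatorname{JH}(M)$, then a factor vanishing in heights $\ge d$ has no simple subquotient, and so is zero. ∎

## 4. The two identities

Let $\operatorname{Res}$ and $\operatorname{Ind}=R\otimes_A-$ be the exact restriction and induction functors. We have
$$\operatorname{Res}Z(x)\cong\bigoplus_\mu Z(\mu)^{\oplus\dim x_\mu},\qquad \operatorname{Res}V(x)\cong\bigoplus_\mu V(\mu)^{\oplus\dim x_\mu}, \tag{4}$$
$$\operatorname{Ind}Z(\lambda)\cong Z(T\otimes_Hk_\lambda)\cong\bigoplus_x Z(x)^{\oplus\dim x_\lambda}. \tag{5}$$
The first formula follows by choosing a weight basis of $x$ in $Z(x)=B_-\otimes x$. By (3), $J(x)$ is the corresponding sum of the $J(\mu)$, which gives the second. Formula (5) follows from transitivity of induction and (1).

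Twisting by $\gamma\in\Gamma$ carries $Z(\lambda)$ and $V(\lambda)$ to $Z(\gamma\lambda)$ and $V(\gamma\lambda)$. Thus $\Gamma$ respects $D$, linkage, and the dimensions of the $V(\lambda)$.

**Proposition 2.** *If $x$ lies over $\lambda$, then $\operatorname{wt}\mathcal S(x)=\Gamma\,\mathcal S(\lambda)$ for $\mathcal S=D,\ S^3,\ S^4$.*

*Proof.* **The case $D$.** For bounded $M$ we claim that $\operatorname{wt}\operatorname{JH}(M)=\operatorname{JH}(\operatorname{Res}M)$. The inclusion $\subseteq$ follows from (4). Conversely, let $\mu\in\operatorname{JH}(\operatorname{Res}M)$ and apply Lemma 1 with $d=|\mu|$. Then $V(\mu)$ occurs in the restriction of some factor. That factor must be a simple module $V(y)$, and $\mu\in\operatorname{wt}y$ by (4). This proves the claim. Now take $M=Z(x)$ and use (4).

**The case $S^3$.** By the case $D$, if $y'\in D(y)$ then some weight of $y'$ is linked to a weight of $y$. Duality does not change weights. Following a chain of links from $x$ therefore gives $\operatorname{wt}S^3(x)\subseteq\Gamma S^3(\lambda)$.

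For the reverse inclusion, it suffices to lift a link $\mu'\in D(\mu)$ from either end. Given $y$ over $\mu$, the case $D$ provides $y'\in D(y)$ over $\mu'$. Given $y'$ over $\mu'$, Frobenius reciprocity and (4) make $V(y')$ a quotient of $\operatorname{Ind}V(\mu')$, hence a subquotient of $\operatorname{Ind}Z(\mu)$. By (5), $y'\in D(y)$ for some $y$ over $\mu$. So every chain of links starting at $\lambda$ lifts to one starting at $x$.

**The case $S^4$.** We may assume $\Gamma\neq1$, so $k$ has characteristic $0$. For $a\in\mathfrak Z(A)$, the element $\sum_\gamma\gamma^{-1}a\gamma$ is central in $R$. Applying it to a nonzero vector of $x_\lambda\subseteq Z(x)$ gives
$$\chi_x\Big(\sum_\gamma\gamma^{-1}a\gamma\Big)=\sum_\gamma\chi_{\gamma\lambda}(a). \tag{6}$$

Next write $z\in\mathfrak Z(R)$ as $\sum_\delta\delta z_\delta$ with $z_\delta\in A$. Then $z_1\in\mathfrak Z(A)$. The top component of $\operatorname{Ind}Z(\lambda)$ has basis $\{\gamma\otimes v\}_{\gamma\in\Gamma}$, where $v$ is a highest weight vector. Since $z(\gamma\otimes v)=\sum_\delta\gamma\delta\otimes z_\delta v$, every diagonal entry of $z$ on this component is $\chi_\lambda(z_1)$. Computing the same trace by (5) gives
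$$|\Gamma|\,\chi_\lambda(z_1)=\sum_{y\text{ over }\lambda}(\dim y_\lambda)(\dim y)\,\chi_y(z). \tag{7}$$

The right sides of (6) and (7) are combinations of characters with positive integer coefficients, so Dedekind's lemma determines which characters occur. If $\chi_y=\chi_x$ and $y$ lies over $\mu$, then (6) gives $\chi_{\gamma\mu}=\chi_\lambda$ for some $\gamma$. If $\chi_\mu=\chi_\lambda$, then (7) gives $\chi_y=\chi_x$ for some $y$ over $\mu$. These are the two inclusions. ∎

**Proposition 3.** *For $A=\bigotimes A_j$ we have $V(\lambda)\cong\bigotimes V(\lambda_j)$, and $\mathcal S(\lambda)=\prod\mathcal S(\lambda_j)$ for $\mathcal S=D,\ S^3,\ S^4$.*

*Proof.* By definition $Z(\lambda)=\bigotimes Z(\lambda_j)$. Let $p:Z(\lambda)\to k$ be the projection onto the top component. By (3), $V(\lambda)$ is the image of
$$Z(\lambda)\to A^*,\qquad v\mapsto\big(a\mapsto p(av)\big).$$
This map is the tensor product of the corresponding maps for the $A_j$, followed by the injection $\bigotimes A_j^*\to A^*$. Hence $V(\lambda)\cong\bigotimes V(\lambda_j)$.

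Exactness of $\otimes$ now gives $\prod D(\lambda_j)\subseteq D(\lambda)$. Conversely, over $A_j$ the modules $Z(\lambda)$ and $V(\mu)$ are direct sums of copies of $Z(\lambda_j)$ and $V(\mu_j)$. So $\mu\in D(\lambda)$ forces $\mu_j\in D(\lambda_j)$.

The case $S^3$ follows, because $\lambda_j\in D(\lambda_j)$ allows us to change one coordinate at a time. The case $S^4$ holds because $\mathfrak Z(A)=\bigotimes\mathfrak Z(A_j)$ and $\chi_\lambda=\bigotimes\chi_{\lambda_j}$. ∎

## 5. Proof of Theorem A

As in [K1], it suffices to compare $A$ with $A\rtimes\Gamma$ for an arbitrary pair, and the family $\{A_j\}$ with $\bigotimes A_j$.

**(b)** By (4) and Proposition 3, $\dim V(x)=\dim x\cdot\dim V(\lambda)$ and $\dim V(\lambda)=\prod\dim V(\lambda_j)$.

**(c)** By Lemma 1, $Z(x)$ has finite length if and only if $D(x)$ is finite. Apply the two identities with $\mathcal S=D$.

**(d)** Every object of $\mathcal O$ is a quotient of a module with a finite Verma filtration. So the two forms of (d) agree, and (c) applies.

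**(e)** For $m=3,4$, apply the two identities. Applying $\pi$ to those for $S^3$ gives
$$S^2(x)=\Gamma S^2(\lambda),\qquad S^2(\lambda)=\prod S^2(\lambda_j), \tag{8}$$
which settles $m=2$.

For $m=1$, call $\Sigma\subseteq\Lambda$ *lower finite* if $\Sigma_{\le\nu}=\Sigma\cap(\nu-Q_+)$ is finite for every $\nu\in\Lambda$. We have
$$S^1(y)=\bigcup_{\mu\in\operatorname{wt}y}S^2(y)_{\le\pi(\mu)}.$$
So (S1) says that $\Sigma_{\le\nu}$ is finite whenever $\Sigma$ is some $S^2(x)$ and $\nu\in\Sigma$. For arbitrary $\nu\in\Lambda$, Dickson's lemma covers $\Sigma_{\le\nu}$ by finitely many sets $\Sigma_{\le\nu'}$ with $\nu'\in\Sigma$. Thus (S1) holds if and only if every $S^2(x)$ is lower finite.

A set is lower finite exactly when the union of its $\Gamma$-translates is. A finite product of nonempty sets is lower finite exactly when each factor is. So (8) settles $m=1$.

**(a)** The finite-dimensional objects of $\mathcal O$ are the finite-dimensional weight modules. If (a) holds for $A$, averaging projections over $\Gamma$ proves it for $R$. If it holds for $R$, then a finite-dimensional weight $A$-module $M$ embeds in $\operatorname{Res}\operatorname{Ind}M$, which is semisimple by (4).

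Suppose (a) holds for $A_1$ and $A_2$, and let $M$ be a finite-dimensional weight module over $A_1\otimes A_2$. Since $M$ is semisimple over $A_1$, the evaluation map
$$\bigoplus_{\mu_1}V(\mu_1)\otimes\operatorname{Hom}_{A_1}(V(\mu_1),M)\longrightarrow M$$
is onto. Evaluation at a generator embeds each Hom space in $M$ as an $A_2$-module, so it is a sum of modules $V(\mu_2)$. By Proposition 3 the source is semisimple, and hence so is $M$. Induction handles $n$ factors.

Conversely, suppose (a) holds for $A$, and let $M_j\ne0$ be any finite-dimensional weight $A_j$-modules. Then $\bigotimes M_j$ is semisimple over $A$, hence over each $A_j$ by Proposition 3. It contains a copy of $M_j$, so $M_j$ is semisimple. Under the proviso, this proves (a) for every $A_j$. If the proviso fails, restriction shows that $A$ and $A\rtimes\Gamma$ have no nonzero finite-dimensional weight modules.

**The implications.** If $y\in D(x)$, then $\chi_y=\chi_x$. Since $V(x^\vee)\cong V(x)^\vee$, we also have $\chi_{x^\vee}=\chi_x\circ i$. The unordered pair $\{\chi_x,\chi_x\circ i\}$ is therefore constant on linkage classes, and
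$$S^3(x)\subseteq S^4(x)\cup S^4(x^\vee).$$
This proves (S4) $\Rightarrow$ (S3). The implications (S3) $\Rightarrow$ (S2) $\Rightarrow$ (S1) are immediate from the definitions. ∎

## 6. Proof of Theorem B

We follow the method of [BGG] and [GGOR], with height in place of an inner grading.

**(1)** If $y\in D(x)$, then $y=x$ or $V(y)$ occurs in $J(x)\subseteq N_-\otimes x$. So $y\le x$, and $\pi(\operatorname{wt}D(x))\subseteq S^1(x)$. Under (S1), Lemma 1 shows that every Verma module has finite length. Hence $\mathcal O$ is the abelian category of all bounded modules of finite length.

For the block decomposition it suffices, by induction on length, to split every extension
$$0\to V(y)\to M\to V(x)\to0$$
in which $x$ and $y$ are not linked. After dualising we may assume $|x|\ge|y|$. By (2) and semisimplicity over $T$, the map $Z(x)\to V(x)$ lifts to $M$. Its image does not contain $V(y)$, since $y\notin D(x)$. So the image is a complement to $V(y)$.

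**(2)** By (S2) there is an $N$ with $M^{>N}=0$ for all $M\in\mathcal O(x)$. By (H3), $R_+\otimes_Tx$ is spanned by weight vectors $b\otimes v$ with $b\in B_+$ and $v\in x$. Let $E$ be its quotient by the components of height $>N$. Then $E$ is finite-dimensional, its lowest component is $x$, and all its other $T$-constituents $y$ satisfy $y>x$. For $M\in\mathcal O(x)$,
$$\operatorname{Hom}_R(Z(E),M)=\operatorname{Hom}_{R_+}(E,M)=\operatorname{Hom}_T(x,M),$$
which is exact in $M$.

The module $Z(E)$ maps onto $V(x)$, and so does one of its indecomposable summands $P(x)$. This summand lies in $\mathcal O(x)$ by part (1), and it is projective there. By Fitting's lemma it is the projective cover of $V(x)$. As $x$ was arbitrary, each block has enough projectives, and each projective is a direct sum of modules $P(y)$.

To filter $P(x)$, use the submodules $R\,M^{\ge d}$, whose formation commutes with direct sums. We have $R\,Z(E)^{\ge d}=Z(E^{\ge d})$, because $Z(E/E^{\ge d})$ vanishes in heights $\ge d$. So the $d$th layer of $P(x)$ is a direct summand of $Z(E^d)$. By (2), $\operatorname{End}_RZ(E^d)=\operatorname{End}_TE^d$. The layer is therefore $Z(E')$ for a $T$-summand $E'$ of $E^d$, and this is a direct sum of Verma modules.

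**(3)** The layer $d=|x|$ is nonzero, because $P(x)\to V(x)$ kills $R\,P(x)^{>|x|}$. So $P(x)$ maps onto $Z(x)$, with kernel filtered by modules $Z(y)$ with $y>x$. Also $\operatorname{End}V(x)=k$, and the kernel of $Z(x)\to V(x)$ has only factors $V(y)$ with $y<x$.

Under (S3) the poset $S^3(x)$ is finite, and these are the axioms of a highest weight category. Applying $\vee$ gives their injective form in [CPS]. Finally, $P=\bigoplus_{y\in S^3(x)}P(y)$ is a projective generator with finite-dimensional endomorphism algebra. By Morita theory, $\operatorname{Hom}(P,-)$ is an equivalence from $\mathcal O(x)$ to the finitely generated right $\operatorname{End}(P)$-modules. ∎

**Remark.** The BGG reciprocity of [K1, Proposition 13.1] also follows. In $\mathcal O$, we have $\operatorname{Ext}^1(Z(y),Z(w)^\vee)=0$ and $\dim\operatorname{Hom}(Z(y),Z(w)^\vee)=\delta_{y,w^\vee}$. Indeed, duality reduces both claims to the case $|y|\ge|w|$, where they follow from (2). Hence
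$$(P(x):Z(y))=\dim\operatorname{Hom}\big(P(x),Z(y^\vee)^\vee\big)=[Z(y^\vee):V(x^\vee)].$$

## 7. Two counterexamples

**The proviso in (a) is necessary.** For $c=0,1$, let $U_c$ be the complex algebra generated by $e,f,h$ with
$$[h,e]=e,\qquad [h,f]=-f,\qquad [e,f]=c.$$
It is a regular triangular algebra $\mathbb C[f]\otimes\mathbb C[h]\otimes\mathbb C[e]$, with $i$ exchanging $e$ and $f$. Taking the trace of $[e,f]=1$ shows that $U_0\otimes U_1$ has no nonzero finite-dimensional module, so it satisfies (a). But $U_0$ does not, since $Z(0)/f^2Z(0)$ is not semisimple.

Thus [K1, Theorem 4.2(1)(a)] needs the proviso. It is assumed in the course of the proof of [K1, Theorem 15.2].

**Proposition 2 has no analogue for $S^1$.** In [K1, Proposition 10.2(3)] it is asserted that $\bigcup_{x\text{ over }\lambda}S^1(x)=\Gamma S^1(\lambda)$. Let $\Gamma=\mathbb Z/2$ exchange the factors of $U(\mathfrak{sl}_2)^{\otimes2}$. Use $\rho$-shifted coordinates, with simple roots $(2,0)$ and $(0,2)$.

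For $\lambda=(-1,3)$ we have $S^3(\lambda)=\{(\pm1,\pm3)\}$ and $S^1(\lambda)=\{(-1,\pm3)\}$. The weight $(-3,1)$ lies in $\Gamma S^3(\lambda)$ and is below $\lambda$. By Proposition 2 it lies in $S^1(x)$ for $x$ over $\lambda$, but it does not lie in $\Gamma S^1(\lambda)$. This is why §5 passes through lower finiteness.
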